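# A Short Proof of the Error Bounds for Multivariate Response Regression with Hidden Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hidden variables that are correlated with the observed features bias the usual regression estimators. For the model $Y=(\Psi^*)^TX+(B^*)^TZ+E$ with $Z$ unobserved, Bing, Ning and Xu proposed the three-step algorithm HIVE to estimate $\Theta^*$, the part of $\Psi^*$ orthogonal to the rows of $B^*$. They proved error bounds valid for every sample size and dimension. We give a short proof of these bounds. The first and last steps of HIVE are both group-lasso regressions with a misspecified mean. A single deterministic inequality therefore controls the prediction error of the first step, its effect on the residual covariance, and the error of the final estimator. A single tail bound controls all linear images of the noise. The estimators and tuning parameters are unchanged, and no new assumption is used. The argument also improves the constants in the prediction bound and removes the factors $\log m$, where $m$ is the number of responses.

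## 1. Introduction

When many responses are regressed on the same features, the correlation among their residuals carries information about omitted variables. This information can be used to remove the bias that those variables cause. Following Bing, Ning and Xu [4], we consider

$$Y=(\Psi^*)^TX+(B^*)^TZ+E.\tag{1.1}$$

Here $Y\in\mathbb R^m$ and $X\in\mathbb R^p$ are observed, $Z\in\mathbb R^K$ is hidden, and $E$ is an independent error. The matrix $B^*$ has rank $K$, with $1\le K<m$, and $\Psi^*$ has at most $s_*\ge1$ nonzero rows. Let $P$ be the orthogonal projection onto the row space of $B^*$. The parameter of interest is $\Theta^*=\Psi^*(I_m-P)$, which also has at most $s_*$ nonzero rows.

Write $Z=(A^*)^TX+W$, where $(A^*)^TX$ is the best linear predictor of $Z$, and put $L^*=A^*B^*$ and $F^*=\Psi^*+L^*$. For $n$ observations stacked as rows,

$$\mathbf Y=\mathbf XF^*+\boldsymbol\varepsilon,\qquad \boldsymbol\varepsilon=\mathbf WB^*+\mathbf E,\qquad (\mathbf XF^*+\mathbf WB^*)(I_m-P)=\mathbf X\Theta^*.\tag{1.2}$$

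HIVE estimates $\mathbf XF^*$, then $P$, and finally $\Theta^*$. The main result of [4] is the error bound for this procedure. It has one part for each step: Theorem 4 for $\mathbf XF^*$, Theorem 7 for $P$ and Theorem 6 for $\Theta^*$. Corollary 8 states the resulting rate. (Numbers refer to the arXiv version of [4].) We prove all four statements.

### 1.1. Our contributions

**One inequality for both regressions.** The proof in [4] measures the first-step estimator against a split of $F^*$ into a sparse and a dense part. It analyzes a group-lasso four times, for prediction and for estimation in each of the first and last steps, and each analysis divides into two cases.

We instead compare the sparse component of the first step with the whole of $F^*$. The dense part is then just an approximation error. The error in estimating $P$ plays the same role in the last step. One inequality, Lemma 1, replaces all four analyses.

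**One tail bound for the linear noise terms.** We treat the noise matrix as a whole, so no union bound over responses is needed. Lemma 2, which we prove directly, covers every linear image of the noise. The only concentration result that we quote is the scalar Bernstein inequality.

| Task | Proof in [4] | Proof here |
|---|---|---|
| Prediction error of step 1 | Lemmas 6 and 7, two cases | Lemma 1 |
| Estimation error of step 1 | Lemma 9, two cases | Lemma 1 |
| Prediction error of step 3 | two cases | not needed |
| Estimation error of step 3 | two further cases | Lemma 1 |
| Linear noise terms | Lemmas 13–17 and 19, two quoted theorems | Lemma 2 |
| Sample covariance of the noise | Lemma 18 | Lemma 3 |
| Eigenspace perturbation | quoted Davis–Kahan theorem | display (A.6) |

**Statistical guarantees.** The bounds are slightly stronger than the original ones. The constants $4,36,8$ in the prediction bound become $2,2,1/2$. The factors $\log m$ and the condition $m\le e^n$ disappear. Remarks 1 and 2 record two points where we read a statement of [4] in the way its proof requires.

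### 1.2. Related literature

The first step of HIVE is a multivariate form of the lava estimator of Chernozhukov, Hansen and Liao [6]. The reduction of lava to a lasso on transformed data is theirs, and we use it, as does [4]. For a single response, Ćevid, Bühlmann and Meinshausen [5, Section 4.3] bound the $\ell_1$ error of such a lasso by a sparsity term plus a perturbation term. Apart from [4], theirs is the closest earlier analysis.

Our tools are known; the contribution is the reduction of the whole analysis to them. Lemma 1 is an oracle inequality with leading constant one. Its method of proof goes back to Koltchinskii, Lounici and Tsybakov [8]; see also [1]. Keeping the estimation error on the left side of such an inequality is an idea found in van de Geer [12] and Stucky and van de Geer [11]. Restricted eigenvalues come from [2], and their group version from [10]. Lemma 2 is a matrix form of the inequality of Hsu, Kakade and Zhang [7] and uses their Gaussian linearization. Display (A.6) is the curvature argument of Vu and Lei [14, Lemma 4.2 and Corollary 4.1]. We prove each of these tools in the form needed.

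Later work on model (1.1) treats inference with a column-by-column lava fit [3] and generalized linear models [9]. These papers study different estimators. We know of no earlier proof of the HIVE bounds other than that in [4].

### 1.3. Outline

Section 2 recalls the algorithm and gives the reduction. Section 3 states the error bounds, and Section 4 treats unequal error variances. Appendix A contains the main proofs and Appendix B the two probabilistic lemmas.

### 1.4. Notation

For a matrix $M$, we denote its $j$th row by $M_{j\cdot}$ and its $j$th column by $M_j$, both viewed as column vectors. We write $\|M\|_F$ and $\|M\|_{op}$ for the Frobenius and operator norms, and $\langle M,N\rangle=\mathrm{tr}(M^TN)$. Let $\|M\|_{1,2}=\sum_j\|M_{j\cdot}\|_2$ and $\|M\|_{\infty,2}=\max_j\|M_{j\cdot}\|_2$. Since $M^TN=\sum_jM_{j\cdot}N_{j\cdot}^T$,

$$\max\big\{|\langle M,N\rangle|,\ \|M^TN\|_F\big\}\le\|M\|_{\infty,2}\|N\|_{1,2}.\tag{1.3}$$

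The nonzero eigenvalues of $\widehat\Sigma=\mathbf X^T\mathbf X/n$ are $\sigma_1\ge\dots\ge\sigma_q$. The letter $C$ denotes an absolute constant that may change between occurrences.

For $\mathbf D\in\mathbb R^{n\times p}$, the restricted eigenvalue is

$$\kappa_{\mathbf D}(s,\alpha)=\inf\left\{\frac{\|\mathbf D\Delta\|_F}{\sqrt n\,\|\Delta_{S\cdot}\|_F}:\ |S|\le s,\ \ 0\ne\Delta\in\mathbb R^{p\times m},\ \ \|\Delta_{S^c\cdot}\|_{1,2}\le\alpha\|\Delta_{S\cdot}\|_{1,2}\right\}.$$

We abbreviate $\kappa=\kappa_{\mathbf X}$. An empty infimum is $+\infty$.

## 2. Estimation under homoscedastic noise

### 2.1. Estimation of $\Theta^*$

Given $K$ and tuning parameters $\lambda_1,\lambda_2,\lambda_3$, HIVE proceeds as follows. Any minimizer may be used in steps 1 and 3.

*Step 1.* Compute $\widehat F=\widehat\Psi+\widehat L$, where

$$(\widehat\Psi,\widehat L)\in\arg\min_{\Psi,L}\ \frac1n\|\mathbf Y-\mathbf X(\Psi+L)\|_F^2+\lambda_1\|\Psi\|_{1,2}+\lambda_2\|L\|_F^2.\tag{2.1}$$

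*Step 2.* Let $\widehat P_K$ be the orthogonal projection onto $K$ leading eigenvectors of

$$\widehat\Sigma_\varepsilon=\frac1n(\mathbf Y-\mathbf X\widehat F)^T(\mathbf Y-\mathbf X\widehat F).$$

*Step 3.* With $\widehat P=\widehat P_K$, compute

$$\widetilde\Theta\in\arg\min_\Theta\ \frac1n\|\mathbf Y(I_m-\widehat P)-\mathbf X\Theta\|_F^2+\lambda_3\|\Theta\|_{1,2}.\tag{2.2}$$

We allow any $\lambda_2\ge0$ for which the following matrices are defined:

$$H=\mathbf X(\mathbf X^T\mathbf X+n\lambda_2I_p)^{-1}\mathbf X^T,\qquad Q=I_n-H,\qquad \widetilde{\mathbf X}=Q^{1/2}\mathbf X.$$

The matrices $H$ and $Q$ are called $P_{\lambda_2}$ and $Q_{\lambda_2}$ in [4].

### 2.2. Reduction to a misspecified group-lasso

The normal equation for $L$ in (2.1) gives $\mathbf X\widehat L=H(\mathbf Y-\mathbf X\widehat\Psi)$. Hence $\mathbf Y-\mathbf X\widehat F=Q(\mathbf Y-\mathbf X\widehat\Psi)$, that is,

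$$\mathbf X\widehat F-\mathbf XF^*=H\boldsymbol\varepsilon+Q\mathbf X(\widehat\Psi-F^*).\tag{2.3}$$

Optimality in $\Psi$ says that

$$\frac2n\mathbf X^T(\mathbf Y-\mathbf X\widehat F)=\frac2n\widetilde{\mathbf X}^T(Q^{1/2}\mathbf Y-\widetilde{\mathbf X}\widehat\Psi)$$

is a subgradient of $\lambda_1\|\cdot\|_{1,2}$ at $\widehat\Psi$. So $\widehat\Psi$ is a group-lasso estimator with design $\widetilde{\mathbf X}$ and response $Q^{1/2}\mathbf Y$.

Both $\widehat\Psi$ and $\widetilde\Theta$ therefore have the form

$$\widehat\Theta\in\arg\min_\Theta\ \frac1n\|\boldsymbol\mu+\mathbf N-\mathbf D\Theta\|_F^2+\lambda\|\Theta\|_{1,2}.\tag{2.4}$$

The table identifies the ingredients and the matrix $\Theta$ with which we compare each estimator. In step 1, $F^*=\Psi_0+L_0$ is an arbitrary split. The last entry for step 3 follows from (1.2).

| | Step 1 | Step 3 |
|---|---|---|
| Design $\mathbf D$, penalty $\lambda$ | $\widetilde{\mathbf X},\ \lambda_1$ | $\mathbf X,\ \lambda_3$ |
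| Mean $\boldsymbol\mu$ | $\widetilde{\mathbf X}F^*$ | $(\mathbf XF^*+\mathbf WB^*)(I_m-\widehat P)$ |
| Noise $\mathbf N$ | $Q^{1/2}\boldsymbol\varepsilon$ | $\mathbf E(I_m-\widehat P)$ |
| Competitor $\Theta$ | $\Psi_0$ | $\Theta^*$ |
| Approximation error $\mathbf D\Theta-\boldsymbol\mu$ | $-\widetilde{\mathbf X}L_0$ | $(\mathbf XF^*+\mathbf WB^*)(\widehat P-P)$ |

For a competitor $\Theta$ and $c\in[1/2,1)$, define

$$g_c(\Delta)=\|\Theta\|_{1,2}-\|\Theta+\Delta\|_{1,2}+c\|\Delta\|_{1,2},\qquad \rho_c(\Theta)=\sup_\Delta\Big\{\lambda g_c(\Delta)-\frac1n\|\mathbf D\Delta\|_F^2\Big\}.$$

**Lemma 1.** *Let $\widehat\Theta$ satisfy (2.4), and suppose $\|\mathbf D^T\mathbf N\|_{\infty,2}\le n\lambda/4$. For every $\Theta\in\mathbb R^{p\times m}$ and $c\in[1/2,1)$,*

$$\frac1n\|\mathbf D\widehat\Theta-\boldsymbol\mu\|_F^2+\Big(c-\frac12\Big)\lambda\|\widehat\Theta-\Theta\|_{1,2}\le\frac1n\|\mathbf D\Theta-\boldsymbol\mu\|_F^2+\rho_c(\Theta).\tag{2.5}$$

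*If $\Theta$ has at most $s$ nonzero rows and $\kappa_{\mathbf D}(s,4)>0$, then $\rho_{3/5}(\Theta)\le\lambda^2s/\kappa_{\mathbf D}^2(s,4)$.*

The lemma is deterministic, so $\boldsymbol\mu$ and $\mathbf N$ may depend on each other in any way. This is why it applies to step 3, where $\widehat P$ is computed from the same data.

## 3. Statistical guarantees

As in [4], the design $\mathbf X$ is fixed. A random vector $\xi$ is $\gamma$ sub-Gaussian if $\mathbb E\exp\langle u,\xi\rangle\le\exp(\gamma^2\|u\|_2^2/2)$ for all $u$.

**Assumption 1.** The matrices $\mathbf W$ and $\mathbf E$ are independent, and each has i.i.d. rows.

1. $\Sigma_W=\mathrm{Cov}(\mathbf W_{i\cdot})$ is nonsingular, and $\Sigma_W^{-1/2}\mathbf W_{i\cdot}$ is $\gamma_w$ sub-Gaussian.
2. The entries of $\mathbf E_{i\cdot}$ are independent and $\gamma_e$ sub-Gaussian.

In this section $\Sigma_E=\mathrm{Cov}(\mathbf E_{i\cdot})$ equals $\tau^2I_m$. Let $\Sigma_B=(B^*)^T\Sigma_WB^*$, with nonzero eigenvalues $\Lambda_1\ge\dots\ge\Lambda_K$, and put

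$$\Gamma_\varepsilon=\gamma_w^2\Sigma_B+\gamma_e^2I_m,\qquad V_\varepsilon=\mathrm{tr}(\Gamma_\varepsilon),\qquad r_e=V_\varepsilon/\|\Gamma_\varepsilon\|_{op}\ge1.$$

Throughout, $\delta,\delta'\in(0,1)$.

### 3.1. Statistical guarantees of estimating $\mathbf XF^*$

With $g_{1/2}$ formed at $\Theta=\Psi_0$, the design impact factor is

$$\kappa_1(\Psi_0)=\inf\left\{\frac{\|\widetilde{\mathbf X}\Delta\|_F}{\sqrt n\,g_{1/2}(\Delta)}:\ g_{1/2}(\Delta)>0,\ \ \frac1n\|\widetilde{\mathbf X}\Delta\|_F^2\le2\lambda_1g_{1/2}(\Delta)\right\}.\tag{3.1}$$

Let $M=\mathbf X^TQ^2\mathbf X/n$. We use the tuning parameter of [4],

$$\lambda_1=4\sqrt{\max_jM_{jj}}\left(1+\sqrt{\frac{2\log(p/\delta')}{r_e}}\right)\sqrt{\frac{V_\varepsilon}n}.\tag{3.2}$$

**Theorem 1.** *Under Assumption 1 and (3.2), with probability at least $1-\delta-\delta'$,*

$$\frac1n\|\mathbf X\widehat F-\mathbf XF^*\|_F^2\le2\,\mathrm{Rem}_1+\frac{\lambda_2}{\sigma_q+\lambda_2}\ \inf_{\Psi_0+L_0=F^*}\Big\{2\,\mathrm{Rem}_2(L_0)+\frac12\mathrm{Rem}_3(\Psi_0)\Big\},$$

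*where*

$$\begin{aligned}
\mathrm{Rem}_1&=\Big(\sqrt{\mathrm{tr}(H^2)}+\sqrt{2\|H^2\|_{op}\log(1/\delta)/r_e}\Big)^2\,\frac{V_\varepsilon}n,\\
\mathrm{Rem}_2(L_0)&=\lambda_2\,\mathrm{tr}\big[L_0^T\widehat\Sigma(\widehat\Sigma+\lambda_2I_p)^{-1}L_0\big],\\
\mathrm{Rem}_3(\Psi_0)&=\lambda_1^2/\kappa_1^2(\Psi_0),
\end{aligned}$$

*and $\mathrm{Rem}_3=0$ if $\lambda_1=0$.*

**Remark 1.** Since $\lambda_2/(\sigma_q+\lambda_2)\le\|Q\|_{op}$ and $\log(1/\delta)/r_e\le\log(m/\delta)$, Theorem 1 implies the final bound of [4, Theorem 4]. The intermediate line of that theorem records a splitting of the error that we do not use. In [4] the last constraint in (3.1) is printed without the square on its left side. The proof of Lemma 7 there uses the squared form, which we have adopted.

### 3.2. Statistical guarantees of estimating $\Theta^*$

The next theorem applies to step 3 with a general estimator $\widehat P$. For $t>0$, define

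$$\bar\lambda_3=4\gamma_e\sqrt{\max_j\widehat\Sigma_{jj}}\ \frac{\sqrt m+\sqrt{2\log(p/\delta)}}{\sqrt n},\qquad a_t=\frac{\|\mathbf XF^*\|_{op}}{\sqrt n}+2\gamma_w\sqrt{\Lambda_1}\left(1+\sqrt{\frac{4K+2t}n}\right).$$

**Theorem 2.** *Under Assumption 1, suppose $\kappa(s_*,4)>0$. With probability at least $1-\delta-e^{-t}$, simultaneously for all $\lambda_3\ge\bar\lambda_3$ and all $\widehat P\in\mathbb R^{m\times m}$ with $\|I_m-\widehat P\|_{op}\le1$, every solution of (2.2) satisfies*

$$\|\widetilde\Theta-\Theta^*\|_{1,2}\le10\left\{\frac{\lambda_3s_*}{\kappa^2(s_*,4)}+\frac{a_t^2\,\|\widehat P-P\|_F^2}{\lambda_3}\right\}.\tag{3.3}$$

Take $t=K$ and put $\widetilde\lambda_3=a_K\,\xi_n\,\kappa(s_*,4)/\sqrt{s_*}$. On the event $\{\|\widehat P-P\|_F\le\xi_n\}$, the right side of (3.3) is at most

$$20\max\left\{\lambda_3,\ \frac{\widetilde\lambda_3^2}{\lambda_3}\right\}\frac{s_*}{\kappa^2(s_*,4)}.$$

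This is [4, Theorem 6], whose $\widetilde\lambda_3$ agrees with ours up to factors depending only on $\gamma_w$.

**Remark 2 (The condition on $\widehat P$).** Every orthogonal projection, of any rank, satisfies $\|I_m-\widehat P\|_{op}\le1$. The proof in [4] uses this property implicitly when it bounds $\|\mathbf X_j^T\mathbf E(I_m-\widehat P)\|_2$ by $\|\mathbf X_j^T\mathbf E\|_2$. With $20$ in place of $10$, our proof allows $\|I_m-\widehat P\|_{op}\le11/10$, so it also covers every matrix within distance $1/10$ of $P$.

Some restriction is necessary. Take $F^*=\Psi^*=0$, $\widehat\Sigma=I_p$, Gaussian errors, $\widehat P=P-bI_m$ and $\Lambda_1=b^{-2}$. As $b\to\infty$ with $\lambda_3$ fixed, the error grows linearly in $b$ while the right side of (3.3) stays constant.

It remains to bound the error of step 2. Write $s_0$ for the number of nonzero rows of $\Psi_0$, and define

$$\begin{aligned}
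\mathrm{Rem}(P;t)=\frac1{\Lambda_K}\inf_{\Psi_0+L_0=F^*}\Bigg\{&V_\varepsilon\Big(\sqrt{\frac tn}+\frac tn\Big)+\frac{\lambda_2\sigma_1}{\sigma_1+\lambda_2}\|L_0\|_F^2+\sum_{k=1}^q\frac{\sigma_k}{\sigma_k+\lambda_2}\,\frac{V_\varepsilon}n\\
&+\frac{\lambda_2(\sigma_1+\lambda_2)}{(\sigma_q+\lambda_2)^2}\max_j\widehat\Sigma_{jj}\Big(1+\frac{\log(p/\delta')}{r_e}\Big)\frac{s_0}{\kappa^2(s_0,4)}\,\frac{V_\varepsilon}n\Bigg\}.
\end{aligned}\tag{3.4}$$

**Theorem 3.** *Under Assumption 1 and (3.2), for every $t\ge1$,*

$$\mathbb P\Big\{\|\widehat P_K-P\|_F\le C\,\mathrm{Rem}(P;t)\Big\}\ge1-\delta'-3e^{-t}.$$

If $m\le e^n$, take $t=2\log m$. The first term in (3.4) is then at most $CV_\varepsilon\sqrt{\log(m)/n}$, and the probability is at least $1-\delta'-3m^{-2}$. This is [4, Theorem 7].

Theorems 2 and 3 together bound the error of HIVE for all $n,p,m,K$. The bound takes a simpler form under the following conditions from [4].

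**Assumption 2.** (a) $1/\kappa(s_*,4)=O(1)$ and $\|\mathbf XF^*\|_{op}^2/n=O(m+s_*)$. (b) $\Lambda_1\asymp\Lambda_K\asymp m$.

**Corollary 4.** *Under Assumptions 1 and 2, suppose $\widehat\Sigma_{jj}=1$ for all $j$, $K=O(n)$ and $\|L^*\|_F^2\le R_*$. For $1\le t\le n$, there are nonrandom tuning parameters such that, with probability at least $1-6e^{-t}$,*

$$\frac1{\sqrt m}\|\widetilde\Theta-\Theta^*\|_{1,2}\lesssim(t+\log p)\max\left\{\frac{s_*}{\sqrt n},\ \sqrt{\frac{s_*(m+s_*)}m}\ \mathrm{Err}\right\},$$

*where*

$$\mathrm{Err}=\min\left\{\frac{\sigma_1R_*}m+\frac{Ks_*}n,\ \ \frac{qK}n,\ \ \sqrt{\frac{(p+\sigma_1s_*)KR_*}{nm}}+\frac{Ks_*}n\right\}+\frac K{\sqrt n}.$$

*The implied constant depends only on $\gamma_w,\gamma_e$ and the constants in the hypotheses.*

Taking $t=\log n$ gives the rate of [4, Corollary 8], which is stated there up to logarithmic factors.

## 4. Extension to heteroscedastic noise

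Now let $\Sigma_E=\mathrm{diag}(\tau_1^2,\dots,\tau_m^2)$ and $\bar\tau^2=m^{-1}\sum_j\tau_j^2$. The proofs of Theorems 1 and 2 do not use equality of the variances, so both theorems remain valid. The proof of Theorem 3 gives the following form of [4, Theorem 11] with no extra work.

**Theorem 5.** *Under Assumption 1 and (3.2), for every $t\ge1$, with probability at least $1-\delta'-3e^{-t}$,*

$$\|\widehat P_K-P\|_F\le C\,\mathrm{Rem}(P;t)+\frac2{\Lambda_K}\Big[\sum_{j=1}^m(\tau_j^2-\bar\tau^2)^2\Big]^{1/2}.$$

## 5. Discussion

The dense coefficient $L^*$ and the estimated projection $\widehat P$ enter the analysis of HIVE in the same way, as the approximation error in (2.5). The two terms on the left side of (2.5) are also what is needed to control the residual covariance. The first bounds the squared error of the fit, and the second bounds its cross product with the noise.

We have not reproved the identifiability results of [4], or its analysis of the variant that uses HeteroPCA in step 2. Theorem 2 applies to that variant, since its estimate of $P$ is an orthogonal projection.

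## Appendix A. Main proofs

### A.1. Proof of Lemma 1: the deterministic inequality

Let $\Delta=\widehat\Theta-\Theta$. The matrix $(2/n)\mathbf D^T(\boldsymbol\mu+\mathbf N-\mathbf D\widehat\Theta)$ is a subgradient of $\lambda\|\cdot\|_{1,2}$ at $\widehat\Theta$. Therefore

$$\frac2n\langle\mathbf D\widehat\Theta-\boldsymbol\mu,\mathbf D\Delta\rangle\le\lambda\|\Theta\|_{1,2}-\lambda\|\widehat\Theta\|_{1,2}+\frac2n\langle\mathbf D^T\mathbf N,\Delta\rangle\le\lambda g_{1/2}(\Delta),\tag{A.1}$$

where the second inequality uses (1.3). The left side equals

$$\frac1n\Big(\|\mathbf D\widehat\Theta-\boldsymbol\mu\|_F^2-\|\mathbf D\Theta-\boldsymbol\mu\|_F^2+\|\mathbf D\Delta\|_F^2\Big).$$

Adding $(c-1/2)\lambda\|\Delta\|_{1,2}$ to both sides and rearranging gives (2.5).

For the second claim, let $S$ be the row support of $\Theta$. For any $\Delta$, the triangle inequality gives

$$g_{3/5}(\Delta)\le\tfrac25\big(4\|\Delta_{S\cdot}\|_{1,2}-\|\Delta_{S^c\cdot}\|_{1,2}\big).$$

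The right side is positive only inside the cone that defines $\kappa_{\mathbf D}(s,4)$. Put $x=\|\mathbf D\Delta\|_F/\sqrt n$. Since $\|\Delta_{S\cdot}\|_{1,2}\le\sqrt s\|\Delta_{S\cdot}\|_F$, we get $g_{3/5}(\Delta)\le2\sqrt s\,x/\kappa_{\mathbf D}(s,4)$ for all $\Delta$. The claim follows from $2bx-x^2\le b^2$. ∎

### A.2. Proof of Theorem 1: prediction error

Apply Lemma 2 to $\boldsymbol\varepsilon$ with $T=\mathbf X_j^TQ$ and $t=\log(p/\delta')$, for each $j\le p$. Here $\|T\|_F^2=\|T\|_{op}^2=nM_{jj}$, so the event

$$\mathcal E=\big\{\|\mathbf X^TQ\boldsymbol\varepsilon\|_{\infty,2}\le n\lambda_1/4\big\}$$

has probability at least $1-\delta'$.

By the singular value decomposition of $\mathbf X$, the matrix $Q$ preserves the column space of $\mathbf X$ and has eigenvalues $\omega_k=\lambda_2/(\sigma_k+\lambda_2)$ there. Likewise $\widetilde{\mathbf X}^T\widetilde{\mathbf X}/n=\lambda_2\widehat\Sigma(\widehat\Sigma+\lambda_2I_p)^{-1}$, so that $\|\widetilde{\mathbf X}L_0\|_F^2/n=\mathrm{Rem}_2(L_0)$. On $\mathcal E$, Lemma 1 for step 1 therefore reads

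$$\frac1n\|\widetilde{\mathbf X}(\widehat\Psi-F^*)\|_F^2+\Big(c-\frac12\Big)\lambda_1\|\widehat\Psi-\Psi_0\|_{1,2}\le\mathrm{Rem}_2(L_0)+\rho_c(\Psi_0)\tag{A.2}$$

for every split $F^*=\Psi_0+L_0$.

Take $c=1/2$ and write $x=\|\widetilde{\mathbf X}\Delta\|_F/\sqrt n$. Any $\Delta$ with $\lambda_1g_{1/2}(\Delta)-x^2>0$ is admissible in (3.1). Unless $\mathrm{Rem}_3(\Psi_0)=\infty$, it thus satisfies $g_{1/2}(\Delta)\le x/\kappa_1(\Psi_0)$. Maximizing over $x$ gives $\rho_{1/2}(\Psi_0)\le\mathrm{Rem}_3(\Psi_0)/4$.

By (2.3),

$$\|\mathbf X\widehat F-\mathbf XF^*\|_F^2\le2\|H\boldsymbol\varepsilon\|_F^2+2\omega_q\|\widetilde{\mathbf X}(\widehat\Psi-F^*)\|_F^2.\tag{A.3}$$

Lemma 2 with $T=H$ gives $\|H\boldsymbol\varepsilon\|_F^2\le n\,\mathrm{Rem}_1$ with probability at least $1-\delta$. Inserting this and (A.2) into (A.3) completes the proof. ∎

### A.3. Proof of Theorem 2: error of $\widetilde\Theta$

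Apply Lemma 2 to $\mathbf E$ with $T=\mathbf X_j^T$, for each $j\le p$. With probability at least $1-\delta$,

$$\|\mathbf X^T\mathbf E(I_m-\widehat P)\|_{\infty,2}\le\|\mathbf X^T\mathbf E\|_{\infty,2}\le n\bar\lambda_3/4$$

for all admissible $\widehat P$. Lemma 1 for step 3, with $c=3/5$, then gives

$$\frac{\lambda_3}{10}\|\widetilde\Theta-\Theta^*\|_{1,2}\le\frac1n\|\mathbf XF^*+\mathbf WB^*\|_{op}^2\,\|\widehat P-P\|_F^2+\frac{\lambda_3^2s_*}{\kappa^2(s_*,4)}.$$

It remains to show that $\|\mathbf XF^*+\mathbf WB^*\|_{op}\le\sqrt n\,a_t$ with probability at least $1-e^{-t}$. By the usual volume comparison, the unit sphere of $\mathbb R^K$ has a $1/2$-net $\mathcal N$ with $|\mathcal N|\le5^K\le e^{2K}$. Apply Lemma 2 to $\mathbf W\Sigma_W^{-1/2}u$ for each $u\in\mathcal N$, with $T=I_n$ and with $t+2K$ in place of $t$. With probability at least $1-e^{-t}$,

$$\|\mathbf WB^*\|_{op}\le2\sqrt{\Lambda_1}\max_{u\in\mathcal N}\|\mathbf W\Sigma_W^{-1/2}u\|_2\le2\gamma_w\sqrt{\Lambda_1}\big(\sqrt n+\sqrt{4K+2t}\big).$$

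The triangle inequality completes the proof. ∎

For the extension in Remark 2, the noise term in (A.1) is at most $(11/20)\lambda_3\|\Delta\|_{1,2}$. The factor $3/5-1/2=1/10$ then becomes $3/5-11/20=1/20$.

### A.4. Proof of Theorems 3 and 5: error of $\widehat P_K$

Fix a nonrandom split $(\Psi_0,L_0)$ that attains the infimum in (3.4) within a factor of two. Let $r_0=\mathrm{Rem}_2(L_0)+\rho_{3/5}(\Psi_0)$, the right side of (A.2) for $c=3/5$.

Write $\mathbf U=\mathbf X\widehat F-\mathbf XF^*$. Then $n\widehat\Sigma_\varepsilon=(\boldsymbol\varepsilon-\mathbf U)^T(\boldsymbol\varepsilon-\mathbf U)$ and, by (2.3),

$$\mathbf U^T\boldsymbol\varepsilon=\boldsymbol\varepsilon^TH\boldsymbol\varepsilon+(\widehat\Psi-\Psi_0)^T\mathbf X^TQ\boldsymbol\varepsilon-L_0^T\mathbf X^TQ\boldsymbol\varepsilon.$$

On $\mathcal E$, the middle term has Frobenius norm at most $(n\lambda_1/4)\|\widehat\Psi-\Psi_0\|_{1,2}$, by (1.3). Using (A.3) for $\|\mathbf U\|_F^2$ and then (A.2), we obtain

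$$\|n\widehat\Sigma_\varepsilon-\boldsymbol\varepsilon^T\boldsymbol\varepsilon\|_F\le\|\mathbf U\|_F^2+2\|\mathbf U^T\boldsymbol\varepsilon\|_F\le5nr_0+4\|H^{1/2}\boldsymbol\varepsilon\|_F^2+2\|L_0^T\mathbf X^TQ\boldsymbol\varepsilon\|_F.\tag{A.4}$$

Since $\|H\|_{op}\le1$ and $\|Q\mathbf XL_0\|_F^2\le nr_0$, Lemma 2 gives, with probability at least $1-2e^{-t}$,

$$\|H^{1/2}\boldsymbol\varepsilon\|_F^2\le V_\varepsilon\big(2\,\mathrm{tr}(H)+4t\big),$$

$$2\|L_0^T\mathbf X^TQ\boldsymbol\varepsilon\|_F\le2\sqrt{nr_0V_\varepsilon}\,(1+\sqrt{2t})\le nr_0+V_\varepsilon(2+4t).$$

Combine these with (A.4) and Lemma 3. With probability at least $1-\delta'-3e^{-t}$,

$$\|\widehat\Sigma_\varepsilon-\Sigma_B-\Sigma_E\|_F\le C\Big\{r_0+\frac{V_\varepsilon\,\mathrm{tr}(H)}n+V_\varepsilon\Big(\sqrt{\frac tn}+\frac tn\Big)\Big\}.\tag{A.5}$$

The eigenvalues of $Q$ found in Section A.2 give

$$\mathrm{tr}(H)=\sum_{k=1}^q\frac{\sigma_k}{\sigma_k+\lambda_2},\qquad \mathrm{Rem}_2(L_0)\le\omega_1\sigma_1\|L_0\|_F^2,\qquad M_{jj}\le\omega_q^2\,\widehat\Sigma_{jj},\qquad \kappa_{\widetilde{\mathbf X}}^2\ge\omega_1\kappa^2.$$

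By the last two bounds, (3.2) and Lemma 1, $\rho_{3/5}(\Psi_0)$ is at most a constant times the last term in (3.4). (When $\lambda_2=0$, we have $\lambda_1=0$ and both vanish.) So the right side of (A.5) is at most $C\Lambda_K\mathrm{Rem}(P;t)$.

Finally, $\Sigma_BP=\Sigma_B$ and $\Sigma_B\succeq\Lambda_KP$. The matrix $\widehat P_K$ maximizes $\langle\widehat\Sigma_\varepsilon,\cdot\rangle$ over orthogonal projections of rank $K$, and $\mathrm{tr}(\widehat P_K-P)=0$. Hence

$$\frac{\Lambda_K}2\|\widehat P_K-P\|_F^2=\Lambda_K\langle P,I_m-\widehat P_K\rangle\le\langle\Sigma_B,P-\widehat P_K\rangle\le\langle\widehat\Sigma_\varepsilon-\Sigma_B-\bar\tau^2I_m,\ \widehat P_K-P\rangle.\tag{A.6}$$

By the Cauchy–Schwarz inequality,

$$\|\widehat P_K-P\|_F\le\frac2{\Lambda_K}\Big(\|\widehat\Sigma_\varepsilon-\Sigma_B-\Sigma_E\|_F+\|\Sigma_E-\bar\tau^2I_m\|_F\Big).$$

Together with (A.5), this proves Theorem 5. Theorem 3 is the case $\Sigma_E=\tau^2I_m$. ∎

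### A.5. Proof of Corollary 4: the final rate

Take $\delta=\delta'=e^{-t}$ and use the split $(\Psi^*,L^*)$ in (3.4). Since $V_\varepsilon\lesssim Km$, the bound $\xi=C\,\mathrm{Rem}(P;t)$ of Theorem 3 satisfies $\xi\lesssim(t+\log p)\{K/\sqrt n+f(\lambda_2)\}$, where

$$f(\lambda)=\frac{\lambda\sigma_1}{\sigma_1+\lambda}\,\frac{R_*}m+\frac Kn\sum_{k=1}^q\frac{\sigma_k}{\sigma_k+\lambda}+\frac{\lambda(\sigma_1+\lambda)}{(\sigma_q+\lambda)^2}\,\frac{Ks_*}n.$$

The limits of $f$ at $\infty$ and at $0$ are the first two entries of the minimum in $\mathrm{Err}$. Since $\sum_k\sigma_k=p$, we also have

$$f(\lambda)\le\frac{\lambda R_*}m+\frac{(p+\sigma_1s_*)K}{\lambda n}+\frac{Ks_*}n,$$

and the infimum of the right side is at most twice the third entry. Choose $\lambda_2>0$ with $f(\lambda_2)\le\inf f+K/\sqrt n$. Then $\xi\lesssim(t+\log p)\,\mathrm{Err}$.

Now take $\lambda_3=\max\{\bar\lambda_3,\ a_t\,\xi\,\kappa(s_*,4)/\sqrt{s_*}\}$. By Theorems 2 and 3, with probability at least $1-6e^{-t}$,

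$$\|\widetilde\Theta-\Theta^*\|_{1,2}\le\frac{10\,\bar\lambda_3s_*}{\kappa^2(s_*,4)}+\frac{20\sqrt{s_*}\,a_t\,\xi}{\kappa(s_*,4)}.$$

The claim follows from $\bar\lambda_3\lesssim\sqrt{m(t+\log p)/n}$ and $a_t\lesssim\sqrt{m+s_*}$. ∎

## Appendix B. Technical lemmas for the stochastic terms

Let $\Gamma\in\mathbb R^{d\times d}$ be positive definite. We say that a random matrix $\mathbf N\in\mathbb R^{n\times d}$ has *variance proxy* $\Gamma$ if

$$\mathbb E\exp\langle G,\mathbf N\rangle\le\exp\big(\|G\Gamma^{1/2}\|_F^2/2\big)\qquad\text{for all }G\in\mathbb R^{n\times d}.$$

Under Assumption 1, multiplying the moment generating functions of independent terms shows that:

- $\boldsymbol\varepsilon$ has variance proxy $\Gamma_\varepsilon$;
- $\mathbf E$ has variance proxy $\gamma_e^2I_m$;
- $\mathbf W\Sigma_W^{-1/2}u$ has variance proxy $\gamma_w^2$, for each unit vector $u\in\mathbb R^K$.

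**Lemma 2.** *If $\mathbf N$ has variance proxy $\Gamma$, then for every fixed $T\in\mathbb R^{k\times n}$ and $t>0$,*

$$\mathbb P\Big\{\|T\mathbf N\|_F>\|T\|_F\sqrt{\mathrm{tr}(\Gamma)}+\|T\|_{op}\sqrt{2t\|\Gamma\|_{op}}\Big\}\le e^{-t}.$$

*Proof.* We may assume $T\neq0$. Let $\nu_1,\dots,\nu_{kd}$ be the products of an eigenvalue of $TT^T$ and an eigenvalue of $\Gamma$. Put $a^2=\sum_i\nu_i$ and $b^2=\max_i\nu_i$, so that the threshold is $x=a+b\sqrt{2t}$.

Let $G\in\mathbb R^{k\times d}$ have i.i.d. $N(0,1)$ entries, independent of $\mathbf N$. For $0<\theta<b^{-2}$,

$$\mathbb Ee^{\theta\|T\mathbf N\|_F^2/2}=\mathbb Ee^{\sqrt\theta\langle T^TG,\mathbf N\rangle}\le\mathbb Ee^{\theta\|T^TG\Gamma^{1/2}\|_F^2/2}=\prod_i(1-\theta\nu_i)^{-1/2}\le\exp\Big\{\frac{\theta a^2}{2(1-\theta b^2)}\Big\}.$$

The last step uses $-\log(1-y)\le y/(1-y)$. Choose $\theta$ so that $1-\theta b^2=a/x$. Markov's inequality then bounds the probability by $\exp\{-\theta x(x-a)/2\}=\exp\{-(x-a)^2/(2b^2)\}=e^{-t}$. ∎

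The last lemma uses Bernstein's inequality in the following form [13, Lemma 2.7.7 and Theorem 2.8.1]. Let $(\zeta_i,\eta_i)$, $i\le n$, be i.i.d. pairs, where $\zeta_i$ is $\gamma$ sub-Gaussian and $\eta_i$ is $\gamma'$ sub-Gaussian. Then, for all $u>0$,

$$\mathbb P\Big\{\Big|\frac1n\sum_{i=1}^n\zeta_i\eta_i-\mathbb E\zeta_1\eta_1\Big|>C\gamma\gamma'\Big(\sqrt{\frac un}+\frac un\Big)\Big\}\le2e^{-u}.\tag{B.1}$$

**Lemma 3.** *Under Assumption 1, for every $t\ge1$, with probability at least $1-e^{-t}$,*

$$\Big\|\frac1n\boldsymbol\varepsilon^T\boldsymbol\varepsilon-\Sigma_B-\Sigma_E\Big\|_F\le CV_\varepsilon\Big(\sqrt{\frac tn}+\frac tn\Big).$$

*Proof.* Let $S$ be the centered matrix on the left, and put $h=\sqrt{t/n}+t/n$. Each $\boldsymbol\varepsilon_{ij}$ is $(\Gamma_\varepsilon)_{jj}^{1/2}$ sub-Gaussian, so integrating (B.1) gives

$$\|S_{j\ell}\|_{L^{2t}}^2\le C(\Gamma_\varepsilon)_{jj}(\Gamma_\varepsilon)_{\ell\ell}\,h^2.$$

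By the triangle inequality in $L^t$,

$$\big\|\,\|S\|_F^2\,\big\|_{L^t}\le\sum_{j,\ell}\|S_{j\ell}\|_{L^{2t}}^2\le CV_\varepsilon^2h^2.$$

By Markov's inequality, $\|S\|_F^2$ exceeds $e$ times the right side with probability at most $e^{-t}$. ∎
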